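# A short proof that the number of normally hyperbolic limit tori increases with the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N_h(m)$ be the supremum of the number of normally hyperbolic limit tori of a polynomial vector field of degree at most $m$ on $\mathbb R^3$. Arakaki and Novaes proved that $N_h(m+1)\ge N_h(m)+1$ whenever $N_h(m)$ is finite. We give a short proof that can be checked by hand. A weighted rescaling inserts one fixed quadratic field with a torus into an arbitrary field, at the cost of one degree. No Hopf–zero or Neimark–Sacker bifurcation, Lyapunov coefficient or second-order averaging is used.

## 1. Introduction

Novaes and Pereira [NP] introduced $N_h(m)$ as a spatial analogue of the Hilbert number. Arakaki, Gouveia and Novaes [AGN] showed that $N_h(m)\ge 3,5,7,13$ for $m=2,3,4,5$, respectively. We give a new proof of the following result.

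**Theorem** (Arakaki–Novaes [AN, Theorem 1]). *Let $m\ge1$. If $N_h(m)<\infty$, then $N_h(m+1)\ge N_h(m)+1$.*

**The previous proof.** The only earlier proof I know is the one in [AN]. It follows the planar argument of Gasull and Santana [GS]: multiply the given field by an affine function, then perturb near a distant zero of that function. In [AN] the perturbation produces a Hopf–zero equilibrium whose nonlinear terms depend on the given field, so a general torus bifurcation criterion is required. That criterion rests on second-order averaging, a Lyapunov coefficient with dozens of terms, a Neimark–Sacker theorem for averaged systems, and a further result giving normal hyperbolicity.

**What is new.** We keep the affine factor of [GS, AN] and replace the bifurcation analysis by two observations.

1. If the factor vanishes on an *osculating* plane of an orbit, a weighted rescaling makes the product tend to zero. The given field then plays no part in creating the new torus, and a single example serves for all fields and all degrees (Section 3).
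2. There is a suitable quadratic example whose torus comes from one first-order average and the inequality $3/8\ne1/\sqrt5$ (Section 4).

The general Hopf–zero criterion [AN, Theorem 2] is neither used nor reproved. Beyond elementary differential equations, we use only the standard facts in the next section.

## 2. Standard facts

Let $T\subset\mathbb R^3$ be an embedded $C^1$ two-torus invariant under a diffeomorphism $f$. It is *normally hyperbolic* (NH) if there are a continuous $Df$-invariant line field $N$ transverse to $T$ and an integer $j\neq0$ such that
$$\|Df^j(q)|_{N_q}\|<\min\{1,\ |Df^j(q)v|\}$$
for every $q\in T$ and every unit vector $v$ tangent to $T$ at $q$. A torus invariant under a flow is NH if it is NH for the time-$t$ map for some, or equivalently every, $t\ne0$. This property is preserved by smooth changes of coordinates and by constant rescalings of time.

We use two classical facts; see Fenichel [F] and Hirsch, Pugh and Shub [HPS, §§1–2 and Theorem 4.1]. Let $T$ be an NH torus of a smooth vector field (respectively, diffeomorphism).

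* **Persistence.** Every vector field (respectively, diffeomorphism) that is sufficiently $C^1$-close to the given one on a fixed neighbourhood of $T$ has an NH torus. This torus tends to $T$ as the perturbation tends to zero.
* **Isolation.** $T$ has a neighbourhood in which every invariant set is contained in $T$.

By isolation, every NH torus is a limit torus. Convergence of polynomial fields of bounded degree means convergence of their coefficients. It implies $C^1$ convergence on compact sets.

## 3. Proof of the theorem

Give the monomial $x^\alpha y^\beta z^\gamma$ the *weight* $\alpha+2\beta+3\gamma$. Section 4 constructs the following example.

**Proposition.** *There is a quadratic vector field $Z$ on $\mathbb R^3$ that has an NH torus and whose $i$-th component contains only monomials of weight at most $i+1$, for $i=1,2,3$.*

Let $X$ be a field of degree at most $m$, in coordinates $\xi=(\xi_1,\xi_2,\xi_3)$, with $k=N_h(m)$ NH tori. Fix an open ball $B$ containing them.

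### Step 1. Multiply by the equation of a distant osculating plane

Let $X_m$ be the homogeneous part of degree $m$ of $X$, and let $e=(1,0,0)$. The determinant
$$\det\big(X_m(e),\ DX_m(e)X_m(e),\ e\big)$$
is a polynomial in the coefficients of $X$. It equals $1$ when $X_m=(0,\ \xi_1^m,\ \xi_1^{m-1}\xi_2)$, so it is nonzero on a dense set of fields. By persistence, we may assume that it is nonzero for $X$.

Put $p=\tau e$. As $\tau\to+\infty$,
$$v_1:=\tau^{-m}X(p)\to X_m(e),\qquad v_2:=\tau^{1-m}DX(p)\,v_1\to DX_m(e)X_m(e).$$
Thus $(v_1,v_2,e)$ converges to a basis. For large $\tau$, define affine coordinates $(x,y,z)$ centred at $p$ by
$$\xi=x\,v_1+y\,v_2+(1-z)\,p .$$
Then $z=1-\lambda_\tau(\xi)/\tau$, where $\lambda_\tau$ is the third linear form of the basis dual to $(v_1,v_2,e)$. Since $\lambda_\tau$ converges, the field
$$Y=zX,$$
of degree at most $m+1$, tends to $X$ in the coordinates $\xi$. By persistence, we can fix $\tau$ so large that $Y$ has $k$ NH tori in $B$ and $p\notin\overline B$.

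From now on we use the coordinates $(x,y,z)$, and write $X=(P,Q,R)$ in them. Since $X(p)$ is parallel to $v_1$ and $DX(p)v_1$ is parallel to $v_2$,
$$Q(0)=R(0)=\partial_xR(0)=0 .$$
So the monomials of $P,Q,R$ have weights at least $0,1,2$, respectively. Hence *the $i$-th component of $Y=(zP,zQ,zR)$ contains only monomials of weight at least $i+2$.*

### Step 2. Add a small copy of $Z$

For $\delta>0$ and a polynomial field $V$, set
$$S_\delta(x,y,z)=(\delta x,\delta^2y,\delta^3z),\qquad V^\delta=\delta^{-3/2}\,S_\delta^{-1}\circ V\circ S_\delta .$$
This is a linear change of coordinates combined with a constant rescaling of time. Therefore $S_\delta$ maps NH tori of $V^\delta$ to NH tori of $V$.

Passing from $V$ to $V^\delta$ multiplies a monomial of weight $d$ in the $i$-th component by $\delta^{\,d-i-3/2}$. The exponent is at least $1/2$ for every term of $Y$, and at most $-1/2$ for every term of $Z$. So $Y^\delta\to0$ and $Z^{1/\delta}\to0$ as $\delta\to0$. The field
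$$W=Y+Z^{1/\delta}$$
has degree at most $\max\{m+1,2\}=m+1$, and it satisfies both
$$W\to Y\qquad\text{and}\qquad W^\delta=Y^\delta+Z\to Z .$$

Apply persistence to these two limits. By the first, $W$ has $k$ NH tori in $B$ for small $\delta$. By the second, $W^\delta$ has an NH torus close to that of $Z$. Its image under $S_\delta$ is an NH torus of $W$ which shrinks to $p$ as $\delta\to0$, and so lies outside $B$ for small $\delta$. Thus $W$ has at least $k+1$ NH tori. $\qquad\blacksquare$

## 4. Proof of the proposition

We take for $Z$ the field
$$
\begin{aligned}
\dot x&=y+\varepsilon\mu(x-c)^2,\\
\dot y&=z-x-\frac{x^2}{2\mu},\\
\dot z&=\frac{xy}{\mu}+\varepsilon\big((1+c^2)x-2cx^2\big).
\end{aligned}\tag{1}
$$
It is quadratic, and its components have weights at most $2,3,3$, as required. We will choose $c$, then $\mu>0$, then $\varepsilon>0$, so that it has an NH torus.

### Step 1. The averaged field

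Put $w=z-x^2/(2\mu)$ and $u=x-w$. Then $(u,y,w)$ are global coordinates on $\mathbb R^3$. With $x=u+w$, system (1) becomes
$$\dot u=y+\varepsilon a(x),\qquad \dot y=-u,\qquad \dot w=\varepsilon b(x),$$
where
$$b(x)=x-x^3,\qquad a(x)=\mu(x-c)^2-b(x).$$
So $Z=L+\varepsilon G$, where $G=(a,0,b)$ and $L=(y,-u,0)$. The flow $\rho_t$ of $L$ is a rotation about the $w$-axis with period $2\pi$. Define
$$\overline G=\frac1{2\pi}\int_0^{2\pi}\rho_{-t}\circ G\circ\rho_t\,dt .$$

In cylindrical coordinates $u=r\cos\theta$, $y=r\sin\theta$, we have $x=w+r\cos\theta$. The $(w,r,\theta)$-components of $G$ are
$$\big(b,\ \ a\cos\theta,\ \ -r^{-1}a\sin\theta\big),$$
and those of $\overline G$ are their means over $\theta$. The last component is odd in $\theta$, and the means of $\cos^2\theta$ and $\cos^4\theta$ are $\frac12$ and $\frac38$. Hence $\overline G$ is
$$\dot w=w-w^3-\tfrac32wr^2,\qquad \dot r=\mu(w-c)r-\tfrac12r+\tfrac32w^2r+\tfrac38r^3,\qquad \dot\theta=0 .$$
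With $s=\frac34r^2$, the first two equations read
$$\dot w=H_s,\qquad \dot s=-H_w+2\mu(w-c)s,\qquad\text{where } H=ws(1-w^2-s).\tag{2}$$

### Step 2. A hyperbolic limit cycle of (2)

The function $H$ is positive on the bounded convex region
$$\Omega=\{w>0,\ s>0,\ w^2+s<1\}$$
and vanishes on its boundary. Moreover, $\log H=\log w+\log s+\log(1-w^2-s)$ is strictly concave. So $H$ has exactly one critical point in $\Omega$, namely $(1/\sqrt5,\,2/5)$, where it attains its maximum $h_*$. For $0<h<h_*$, the set $\Omega_h=\Omega\cap\{H\ge h\}$ is compact and convex. Its boundary is a counterclockwise periodic orbit of (2) with $\mu=0$.

Let $A(h)$ be the area of $\Omega_h$, and let $C(h)$ be the mean of $w$ over $\Omega_h$. Both are smooth on $(0,h_*)$. The sets $\Omega_h$ shrink to the critical point as $h\to h_*$ and exhaust $\Omega$ as $h\to0$. Therefore
$$\lim_{h\to h_*}C(h)=\frac1{\sqrt5},\qquad \lim_{h\to0}C(h)=\frac{\int_0^1w(1-w^2)\,dw}{\int_0^1(1-w^2)\,dw}=\frac38 .$$
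These limits differ, so $C'(h_0)\ne0$ for some $h_0$. Set $c=C(h_0)$.

Along solutions of (2) we have $\dot H=2\mu(w-c)s\,\dot w$. Take a short transversal to $\partial\Omega_{h_0}$, parametrized by $h=H$. The return map $\Pi_\mu(h)$ is smooth in $(h,\mu)$, and by Green's formula
$$\Pi_\mu(h)-h=2\mu\oint_{\partial\Omega_h}(w-c)s\,dw+O(\mu^2)=-2\mu A(h)\big(C(h)-c\big)+O(\mu^2).$$
Thus $(\Pi_\mu(h)-h)/\mu$ extends smoothly to $\mu=0$, where it has a simple zero at $h_0$. By the implicit function theorem, for small $\mu>0$ the map $\Pi_\mu$ has a fixed point near $h_0$. Its multiplier is
$$1-2\mu A(h_0)C'(h_0)+O(\mu^2)\ne1 .$$
Fix such a $\mu$. Then (2) has a hyperbolic limit cycle $\Gamma\subset\Omega$.

Since $s>0$ on $\Gamma$, rotating $\Gamma$ about the $w$-axis gives an embedded invariant torus $T_0=\Gamma\times S^1$ of $\overline G$. The flow of $\overline G$ preserves the tangent frame $(\overline G,\partial_\theta)$ of $T_0$, so its tangential derivative is bounded for all positive and negative times. The transverse Floquet direction of $\Gamma$ contracts exponentially in forward or in backward time. Hence $T_0$ is NH for $\overline G$.

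### Step 3. From $\overline G$ back to $Z$

Choose an open ball $U\supset T_0$ centred at the origin of $(u,y,w)$-space. Multiply $G$ by a smooth compactly supported function equal to $1$ on $U$. This changes neither $G$ nor $\overline G$ in $U$, and makes the flow $\varphi^t_\varepsilon$ of $L+\varepsilon G$ complete.

The curve $v(t)=\rho_{-t}\varphi_\varepsilon^t(q)$ solves $\dot v=\varepsilon\rho_{-t}G(\rho_tv)$. Since $\rho_{2\pi}=\mathrm{id}$, smooth dependence on $\varepsilon$ gives
$$\varphi_\varepsilon^{2\pi}=\mathrm{id}+2\pi\varepsilon\,\overline G+O(\varepsilon^2)$$
in the uniform $C^1$ norm. For $\varepsilon=1/(2\pi n)$ with $n$ a positive integer, this says
$$\varphi_\varepsilon^{2\pi}=\mathrm{id}+\tfrac1n\overline G+O(n^{-2}),\qquad D\varphi_\varepsilon^{2\pi}=I+\tfrac1nD\overline G+O(n^{-2}).$$
Up to an error $O(n^{-2})$, this is one Euler step of size $1/n$ for $\overline G$ together with its variational equation. By the usual Gronwall estimate for Euler's method, the error after $n$ steps is $O(1/n)$. So the $n$-th iterate
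$$f_n=\varphi_\varepsilon^{2\pi n}$$
converges in $C^1$ to the time-one map of $\overline G$. By persistence, $f_n$ has an NH torus $T\subset U$ for large $n$. Fix such an $n$, and with it $\varepsilon$.

The flow $\varphi_\varepsilon^t$ commutes with $f_n$, so each set $\varphi_\varepsilon^t(T)$ is $f_n$-invariant. By isolation, $\varphi_\varepsilon^t(T)\subset T$ for all small $|t|$, and hence for all $t\in\mathbb R$. Thus $T$ is invariant under the flow. It is NH for the flow because it is NH for the time-$2\pi n$ map. Since the cutoff changed nothing in $U$, the torus $T$ is an NH torus of $Z$. $\qquad\blacksquare$

## 5. Remarks and credits

**Other definitions.** The proof applies equally to absolute normal hyperbolicity and to $r$-normal hyperbolicity for any finite $r$. These properties also persist, and $T_0$ has all of them because its tangential derivative is bounded.

**Why first order suffices.** It is observed in [AGN] that first-order averaging detects no torus in quadratic perturbations of a linear rotation. For $\varepsilon=0$, system (1) becomes a linear rotation only after a quadratic change of coordinates. That change supplies the cubic term of $b$ while $Z$ itself stays quadratic, which the case $m=1$ requires.

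**Classical ideas.** Weighted rescaling is a standard tool at nilpotent singularities. Step 2 of Section 4 is the Poincaré–Pontryagin method [P], expressed through centroids as in Horozov and Iliev [HI]. Step 3 of Section 4 proves directly a special case of the averaging principle for tori of Bogoliubov–Mitropolsky [BM] and Hale [H]. For normal hyperbolicity in that principle, see [PNC].

## References

[AGN] L. Q. Arakaki, L. F. S. Gouveia, D. D. Novaes, *Normally hyperbolic limit tori near monodromic singularities in 3D polynomial vector fields*, arXiv:2507.17932.

[AN] L. Q. Arakaki, D. D. Novaes, *Strict increase in the number of normally hyperbolic limit tori in 3D polynomial vector fields*, arXiv:2504.13832.

[BM] N. N. Bogoliubov, Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-linear Oscillations*, Gordon and Breach, 1961.

[F] N. Fenichel, *Persistence and smoothness of invariant manifolds for flows*, Indiana Univ. Math. J. 21 (1971), 193–226.

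[GS] A. Gasull, P. Santana, *A note on Hilbert 16th Problem*, arXiv:2407.13465.

[H] J. K. Hale, *Integral manifolds of perturbed differential systems*, Ann. of Math. 73 (1961), 496–531.

[HI] E. Horozov, I. D. Iliev, *On the number of limit cycles in perturbations of quadratic Hamiltonian systems*, Proc. London Math. Soc. 69 (1994), 198–224.

[HPS] M. W. Hirsch, C. C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer, 1977.

[NP] D. D. Novaes, P. C. C. R. Pereira, *A version of Hilbert's 16th Problem for 3D polynomial vector fields: Counting isolated invariant tori*, arXiv:2212.12006.

[P] L. S. Pontryagin, *On dynamical systems close to Hamiltonian ones*, Zh. Eksp. Teor. Fiz. 4 (1934).

[PNC] P. C. C. R. Pereira, D. D. Novaes, M. R. Cândido, *A mechanism for detecting normally hyperbolic invariant tori in differential equations*, arXiv:2208.10989.
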